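\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\onecolumn

\title{Baseband Penrose instability is necessary and sufficient for rogue waves in the Wigner--Sasa--Satsuma equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We determine which spectral backgrounds of the Wigner-transformed Sasa--Satsuma equation carry a rogue wave. The spectrum is an arbitrary finite positive measure. A rogue wave is any nontrivial solution that approaches the background in space and time at a stated algebraic rate, and no ansatz is made. We prove that a rogue wave exists if and only if the Penrose function at zero modulation wavenumber has a zero in the open first quadrant. Each such zero gives an exact rational solution with an explicit length scale. The known plane wave condition $A<1/(3|\gamma|)$ becomes a sharp threshold, and we obtain its counterparts for Lorentzian and flat-top spectra. We also find Penrose unstable spectra that carry no rogue wave, and arbitrarily narrow spectra that carry rogue waves at every amplitude.
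\PACS{{}{Rogue wave \and Penrose instability \and Wigner transform \and Sasa--Satsuma equation}}
}
\maketitle

\section{Introduction}

Modulation instability (MI) is the usual explanation for rogue waves (RWs), which rise from a uniform background and return to it. Baronio et al.\ \cite{Bar14,Bar15} proposed that the relevant kind is baseband MI, which persists as the modulation wavenumber tends to zero. They supported this by comparing the instability region with the parameter range of explicit rational solutions, and the comparison has been extended to systems with several components \cite{Ling}. Such a comparison cannot exclude RWs outside the family examined. It also concerns backgrounds made of finitely many plane waves.

Backgrounds with a continuous spectrum are described by the Wigner transform, and their stability by a condition of Penrose type \cite{Pen,Alber}. For the nonlinear Schr\"odinger equation, Athanassoulis et al.\ \cite{Ath17} modelled RWs as superpositions of unstable Penrose modes. Well-posedness and linear damping were studied in \cite{Ath20,Ath26}. Assaubay et al.\ \cite{Ass} analysed the Hirota equation with a Lorentzian spectrum and used the link between baseband MI and RWs as a conjecture.

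This paper concerns the Sasa--Satsuma equation (SSE) \cite{SS},
\begin{equation}\label{sse}
iq_T+\tfrac12 q_{XX}+Iq-i\gamma\,[\,q_{XXX}+3I_Xq+6Iq_X\,]=0,\qquad I=|q|^2,\quad \gamma\ne0 .
\end{equation}
Its rational solutions on a plane wave are well studied \cite{BA,Chen,Wu,YY}, and recent papers relate its breathers, and those of its two-component version, to MI \cite{Lin,Lan}. Pradeepa, Vishnu Priya and Senthilvelan \cite{PVS} derived the Wigner-SSE and its Penrose condition. For a single spectral line of amplitude $A$ at zero wavenumber they superposed the unstable linear modes and arrived at the RW condition $A<1/(3|\gamma|)$.

We replace this condition by a theorem about the nonlinear equation, valid for every spectrum. Let $\mu$ be the spectrum as a measure in the wavenumber $p$, counted from the zero-dispersion point. We prove that a RW exists on $\mu$ if and only if
\begin{equation}\label{crit}
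1+\int\Big[\frac1{(p-z)^2}+\frac1{(p+z)^2}\Big]d\mu(p)=0\quad\text{for some $z$ with $\re z>0$, $\im z>0$.}
\end{equation}
The spectrum needs no smoothness and no moments. The harder half is necessity, which covers all solutions with the decay stated in Sec.~\ref{s:def}. To our knowledge it is new even for the scalar SSE.

Several tools are borrowed. The existence half applies the binary Darboux transformation \cite{MS} to a Lax operator of constrained CKP type \cite{Loris}. It follows the known principle that rational solutions come from branch points of the spectral curve \cite{DL,Ling}. The necessity half uses exponentially growing solutions, as in inverse scattering for the KP-I equation \cite{Man,FA}. The closest result without an ansatz that we know is by Liu, Wei and Yang \cite{LWY}, who proved that lump type solutions of a Boussinesq equation are rational. Their Lax operator is a finite system of ordinary differential equations, whereas ours is nonlocal and depends on an arbitrary measure.

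Section~\ref{s2} sets up the Wigner-SSE and defines RWs. Section~\ref{s3} gives the Penrose analysis. Section~\ref{s4} states the theorem, constructs the RWs and draws the consequences. Section~\ref{s5} proves necessity, and Sec.~\ref{s6} concludes. Two appendices contain the algebraic identities and a Green function estimate.

\section{Wigner-SSE on a spectral background}\label{s2}

\subsection{Wigner transform and normal form}

Let $\mu$ be a finite positive measure on $\R$ with mass $A^2>0$. We represent a partially coherent field by its components $q_p$, $p\in\R$ \cite{Chr}. Each component solves Eq.~(\ref{sse}) with the common intensity $I=\int|q_p|^2d\mu(p)$. The Wigner function is
\[
W(X,K,T)=\frac1{2\pi}\iint e^{-iKy}\,q_p\big(X+\tfrac y2,T\big)\,\bar q_p\big(X-\tfrac y2,T\big)\,dy\,d\mu(p).
\]
For given $I$, Eq.~(\ref{sse}) is linear, and $I$ is the marginal of $W$. Hence $W$ solves the Wigner-SSE, the closed equation obtained by transforming Eq.~(\ref{sse}). If $\mu$ is a point mass, $Aq_p$ solves the SSE itself.

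Put
\[
q_p=\exp\Big[-\frac{iX}{6\gamma}-\frac{iT}{108\gamma^2}\Big]u_p(x,t),\qquad x=X+\Big(\frac1{12\gamma}+6\gamma A^2\Big)T,\qquad t=\gamma T .
\]
The system becomes
\begin{equation}\label{sys}
\partial_tu_p=Bu_p,\qquad B=\partial_x^3+6V\partial_x+3V_x,\qquad V=I-A^2=\int(|u_p|^2-1)\,d\mu(p).
\end{equation}
Write $\theta_z=zx-z^3t$. The background is $u_p^0=e^{i\theta_p}$, with $V=0$. Its Wigner function is $\mu$ in the variable $p=K+1/(6\gamma)$. The line considered in \cite{PVS} is thus $\mu=A^2\delta_{p_0}$ with $p_0=1/(6\gamma)$.

\subsection{Definition of a RW}\label{s:def}

Let $r=(1+x^2+t^2)^{1/2}$ and $\langle t\rangle=(1+t^2)^{1/2}$.

\medskip\noindent\textbf{Definition.} A \emph{RW on $\mu$} is a solution $u_p=e^{i\theta_p}(1+v_p)$ of Eq.~(\ref{sys}) with $V\not\equiv0$ and the following properties. The function $v_p$ is measurable in $p$ and smooth in $(x,t)$, and $\partial_x^jv_p$ is bounded uniformly in $(p,x,t)$ for each $j\ge0$. For some $\beta>3/2$,
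\begin{equation}\label{decay}
\|v\|_{L^2(\mu)}\le Cr^{1-\beta},\qquad \|v_x\|_{L^2(\mu)}+\big\||u|^2-1\big\|_{L^1(\mu)}\le Cr^{-\beta}.
\end{equation}

The Peregrine solution decays in this way with $\beta=2$. We may and do assume $\beta\le2$. Then $|V|+|V_x|\le Cr^{-\beta}$. All $x$-derivatives of $V$ are bounded, so by interpolation on unit intervals they are $O(r^{-3/2})$. If $u_p$ is a RW on $\mu$, so is the \emph{reversed} wave $\bar u_p(-x,-t)$.

\subsection{Lax operator}

Let $\nu$ be the sum of $\mu$ and its mirror image under $p\mapsto-p$. On the upper half-plane $\Cp$ define
\begin{equation}\label{Lam}
\Lambda(z)=z+\int\frac{d\nu(p)}{p-z}.
\end{equation}
Then $\im\Lambda>0$ and $\Lambda(-\bar z)=-\overline{\Lambda(z)}$. Condition (\ref{crit}) says that $\Lambda'$ has a zero in the open first quadrant $\mathcal Q$.

Regard $L^2(\mu)$ as a real Hilbert space $\mathcal H$ with $\langle f,g\rangle=2\re\int f\bar g\,d\mu$. At fixed $t$ put
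\[
\varrho(x,y)=\langle u(x),u(y)\rangle,\qquad \mathcal K\phi(x)=\int_x^\infty\varrho(x,y)\phi(y)\,dy,\qquad L=\partial_x-\mathcal K .
\]
A subscript $0$ on these objects refers to the background. Thus $\varrho_0=\int e^{ip(x-y)}d\nu$ and $L_0e^{izx}=i\Lambda(z)e^{izx}$. For a RW we need three facts.

(L1) Suppose $\phi_t=B\phi$, and $\phi$ and its $x$-derivatives decay exponentially as $x\to+\infty$, locally uniformly in $t$. Then $L\phi$ solves the same equation. This is proved in Appendix~A.

(L2) For $b>0$, $\mathcal K$ is bounded on each $e^{-bx}H^j$, uniformly in $t$. Indeed $(\partial_x+\partial_y)^j\varrho$ is bounded.

(L3) With $D=-i\partial_x$ and $z\in\Cp$,
\[
e^{-izx}Le^{izx}=i\Lambda(z+D)-E_z,\qquad E_zf(x)=\int_x^\infty(\varrho-\varrho_0)(x,y)\,e^{iz(y-x)}f(y)\,dy,
\]
and, locally uniformly in $z$,
\begin{equation}\label{Ez}
\|E_zf\|_{L^1}+\|E_zf\|_{L^2}\le C\langle t\rangle^{1-\beta}\|f\|_{L^\infty}.
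\end{equation}
To see this, write
\[
u_p(x)\bar u_p(y)-e^{ip(x-y)}=e^{ip(x-y)}\Big[|u_p(x)|^2-1+(1+v_p(x))\,\overline{(v_p(y)-v_p(x))}\Big].
\]
By Eq.~(\ref{decay}), $|\varrho-\varrho_0|\le C(1+|x-y|)^3r(x,t)^{-\beta}$, which gives Eq.~(\ref{Ez}).

\section{Linear stability analysis}\label{s3}

\subsection{Penrose function}

Linearize Eq.~(\ref{sys}) about the background and take $V=e^{i(\xi x-\Omega t)}+\text{c.c.}$, with $\xi\ne0$ real and $\Omega$ not real. Then
\[
v_p=\alpha_pe^{i(\xi x-\Omega t)}+\overline{\alpha_{-p}e^{i(\xi x-\Omega t)}},\qquad \alpha_p=\frac{6p+3\xi}{(p+\xi)^3-p^3-\Omega},
\]
and consistency requires $\int\alpha_p\,d\nu=1$. The substitution $\Omega=\xi^3/4+3\xi z^2$ gives
\[
\xi\alpha_p=\frac1{p+\xi/2-z}+\frac1{p+\xi/2+z}.
\]
Since $\nu$ is even, the Penrose condition becomes
\begin{equation}\label{pen}
\mathcal D(z,\xi):=1+\int\frac{d\nu(p)}{(p-z)^2-\xi^2/4}=\frac{\Lambda(z+\xi/2)-\Lambda(z-\xi/2)}{\xi}=0 .
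\end{equation}
The spectrum is \emph{Penrose unstable} if Eq.~(\ref{pen}) holds for some real $\xi\ne0$ and some $z=a+ib\in\mathcal Q$. The growth rate in $t$ is then $6ab|\xi|$. We call the spectrum \emph{baseband unstable} if $\mathcal D(\cdot,0)=\Lambda'$ has a zero in $\mathcal Q$. By Hurwitz's theorem, all small $\xi\ne0$ are then unstable.

\subsection{Instability of narrow and broad spectra}\label{s:ex}

\emph{(a) One line.} For $\mu=A^2\delta_{p_0}$ with $p_0\neq0$, the roots of Eq.~(\ref{pen}) are
\begin{equation}\label{line}
z^2=p_0^2-A^2+\frac{\xi^2}4\pm i\sqrt{4p_0^2A^2-A^4-p_0^2\xi^2}.
\end{equation}
With $p_0=1/(6\gamma)$ this is the dispersion relation of \cite{PVS}. Baseband instability holds exactly when $A<2|p_0|$.

\emph{(b) Lorentzian spectrum.} Convolving $\mu$ with a Lorentzian of half-width $\delta$ replaces $\Lambda(z)$ by $\Lambda(z+i\delta)-i\delta$. So a Lorentzian centred at $p_0$ is baseband unstable exactly when $A<2|p_0|$ and the root $z\in\mathcal Q$ of Eq.~(\ref{line}) at $\xi=0$ has $\im z>\delta$. That root satisfies
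\[
4(\im z)^2=2|z^2|-2\re z^2=\Big(\sqrt{p_0^2+2A^2}+|p_0|\Big)^2-4p_0^2 .
\]
The condition is therefore
\begin{equation}\label{lor}
2\sqrt{p_0^2+\delta^2}\,\Big(\sqrt{p_0^2+\delta^2}-|p_0|\Big)<A^2<4p_0^2 .
\end{equation}

\emph{(c) Flat-top spectrum.} Let $\mu$ be uniform on $[p_0-d,p_0+d]$. Integration shows that its $\Lambda'$ equals the function $\mathcal D(z,2d)$ of a single line at $p_0$. By Eq.~(\ref{line}), it is baseband unstable exactly when
\begin{equation}\label{flat}
A^2(4p_0^2-A^2)>4p_0^2d^2 .
\end{equation}
Now let $d<|p_0|$. The imaginary part of $(\Lambda(z)-z)\,2d/A^2$ is the angle subtended at $z$ by two disjoint intervals, so it lies in $(0,\pi)$. Hence, with the principal logarithm,
\[
\mathcal D(z,2d)=1+\frac{A^2}{4d^2}\log\frac{(z^2-p_0^2)^2}{(z^2-(p_0-2d)^2)(z^2-(p_0+2d)^2)} .
\]
With $\epsilon=e^{-4d^2/A^2}$ and $y=z^2-p_0^2$, its zeros are given by
\[
(1-\epsilon)y^2+8\epsilon d^2y+16\epsilon d^2(p_0^2-d^2)=0 .
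\]
They are not real when $\epsilon<1-d^2/p_0^2$. If $A\le d\le|p_0|/2$, this inequality holds and Eq.~(\ref{flat}) fails. Such a spectrum is Penrose unstable but not baseband unstable. By (b), both properties survive convolution with a sufficiently narrow Lorentzian, so there are also smooth examples.

\emph{(d) Unimodal $\nu$.} If $\nu$ has a density that is nonincreasing for $p>0$, it is a mixture of uniform measures on intervals $[-y,y]$. Then $\Lambda'(z)=1+\int(z^2-y^2)^{-1}d\sigma(y)$ for a positive measure $\sigma$. This is never real on $\mathcal Q$, so there is no baseband instability at any amplitude.

\emph{(e) A split line.} Let $\mu=\sum_{j=1}^nA_j^2\delta_{p_j}$ with $n\ge2$ and all $A_j>0$. Assume that the numbers $P_j=p_j^2$ are distinct and $3\max P_j\le5\min P_j$. In the variable $y=-z^2$,
\[
\Lambda'=1-g(y),\qquad g(y)=\sum_j\frac{2A_j^2(y-P_j)}{(y+P_j)^2}.
\]
This function has $2n$ zeros, and none is real with $y\le0$. Moreover
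\[
g'=\sum_j\frac{2A_j^2(3P_j-y)}{(y+P_j)^3},\qquad g''=\sum_j\frac{4A_j^2(y-5P_j)}{(y+P_j)^4}.
\]
The positive zeros of $g'$ lie between $3\min P_j$ and $3\max P_j$, where $g''<0$. So $1-g$ has at most two positive zeros, counted with multiplicity. At least $2n-2$ zeros are not real, and the spectrum is baseband unstable at every amplitude.

\section{Localized solutions}\label{s4}

\noindent\textbf{Theorem.} \emph{Let $\mu\ne0$ be a finite positive measure on $\R$. There is a RW on $\mu$ if and only if $\Lambda'$ has a zero in $\mathcal Q$. Each zero $z=a+ib\in\mathcal Q$ gives a RW with $\beta=2$ and intensity $I=A^2+\frac12\partial_x^2\log\tau$, where}
\begin{equation}\label{tau}
\tau=\Big(\Big|Z+\frac1{2b}\Big|^2+\frac1{4b^2}\Big)^2-\frac{b^2}{|z|^2}\,\Big|\Big(Z+\frac i{2z}\Big)^2-\frac1{4z^2}\Big|^2>0,\qquad Z=x-3z^2t .
\end{equation}

We prove existence here and necessity in Sec.~\ref{s5}.

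\subsection{The exact RW and its localization}

Let $\Lambda'(z)=0$ with $z\in\mathcal Q$, and put $\phi=Ze^{i\theta_z}=-i\partial_ze^{i\theta_z}$. Then $\phi_t=\phi_{xxx}$ and $L_0\phi=i\Lambda(z)\phi$. The real column $\Phi=(\re\phi,\im\phi)^{\mathsf T}$ therefore satisfies $\mathcal K_0\Phi=\Phi_x-\mathsf C\Phi$ for a constant real matrix $\mathsf C$. Define
\[
M=\int_x^\infty\Phi\Phi^{\mathsf T}dy,\qquad N_p=\int_x^\infty\Phi\,u_p^0\,dy,\qquad \Psi=M^{-1}\Phi,\qquad \tilde u_p=u_p^0-\Psi^{\mathsf T}N_p .
\]
The Gram matrix $M$ is positive definite, because $a\ne0$. Integration gives $\det M=e^{-4\im\theta_z}\tau/(16b^2)$. Put
\[
V=\tfrac12\partial_x^2\log\tau,\qquad \omega=\Psi^{\mathsf T}\Phi .
\]
Since $(M^{-1})_x=\Psi\Psi^{\mathsf T}$, we have
\begin{equation}\label{om}
2V=-\omega_x=-2\Psi^{\mathsf T}\Phi_x-\omega^2 .
\end{equation}
Appendix~A shows that $\partial_t\tilde u_p=B\tilde u_p$ with this $V$.

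It remains to check that $V$ is the intensity excess of $\tilde u$, and that Eq.~(\ref{decay}) holds. We have $\langle u^0,N\rangle=\mathcal K_0\Phi=\Phi_x-\mathsf C\Phi$. Integrating $\partial_x\langle N,N^{\mathsf T}\rangle$ from $+\infty$ then gives
\[
\langle N,N^{\mathsf T}\rangle=-\Phi\Phi^{\mathsf T}-\mathsf CM-M\mathsf C^{\mathsf T}.
\]
Consequently
\[
\|\tilde u\|_{\mathcal H}^2-\|u^0\|_{\mathcal H}^2=-2\Psi^{\mathsf T}(\Phi_x-\mathsf C\Phi)-\omega^2-2\Psi^{\mathsf T}\mathsf C\Phi=2V ,
\]
which is the last relation in Eq.~(\ref{sys}).

For the decay, note that $|\tilde u_p|^2-1=\partial_x(N_{-p}^{\mathsf T}M^{-1}N_p)$. Neither $\tilde u_p$ nor this bracket changes if $\Phi$ is replaced by $(\phi,\bar\phi)^{\mathsf T}$. In that basis, with $\Delta=\operatorname{diag}(\phi,\bar\phi)$, the entries of $\Delta^{-1}M\Delta^{-1}$ and $e^{-i\theta_p}\Delta^{-1}N_p$ are polynomials in $1/Z$ and $1/\bar Z$. Their coefficients are bounded uniformly in $p$. The constant term of the first has determinant $(|z|^{-2}-b^{-2})/4\ne0$.

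Hence $e^{-i\theta_p}\tilde u_p$ and $N_{-p}^{\mathsf T}M^{-1}N_p$ are analytic in $(1/Z,1/\bar Z)$ near the origin, uniformly in $p$. Because $\im z^2\ne0$, $|Z|$ is comparable to $r$ for large $r$. Therefore
\[
e^{-i\theta_p}\tilde u_p=c_p+O(r^{-1}),\qquad \partial_x(e^{-i\theta_p}\tilde u_p)=O(r^{-2}),\qquad |\tilde u_p|^2-1=O(r^{-2}),
\]
and all higher $x$-derivatives of $e^{-i\theta_p}\tilde u_p$ are uniformly bounded. In particular $|c_p|=1$. Also
\begin{equation}\label{far}
V=-2\re Z^{-2}+O(r^{-3}),
\end{equation}
so $V\not\equiv0$. Thus $u_p=\tilde u_p/c_p$ is a RW on $\mu$. \hfill$\square$

\medskip
The intensity excess depends on the spectrum only through $z$. By Eq.~(\ref{tau}), it is $b^2$ times a function of $bx$, $b^3t$ and $a/b$. The length scale of this RW is therefore $1/b$. The equation $\Lambda'(z)=0$ gives $1\le2A^2/b^2$, so $1/b\ge1/(\sqrt2A)$ on every spectrum.

\subsection{RW criterion}

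The Theorem turns the computations of Sec.~\ref{s:ex} into the following statements.
\begin{itemize}
\item[(a)] A plane wave of wavenumber $K$ carries a RW if and only if $A<2|K+1/(6\gamma)|$. For $K=0$ this is the condition $A<1/(3|\gamma|)$ of \cite{BA,PVS}. At or above the threshold there is no RW, rational or otherwise.
\item[(b)] A Lorentzian spectrum carries a RW exactly in the window (\ref{lor}). The window closes at $\delta=\sqrt3\,|p_0|$.
\item[(c)] A flat-top spectrum carries a RW exactly under condition (\ref{flat}). For $A\le d\le|p_0|/2$ it is Penrose unstable and carries none. Unstable Penrose modes alone therefore do not imply a RW.
\item[(d)] If the symmetrized spectrum is unimodal, there is no RW at any amplitude.
\item[(e)] If a line at $p_0\ne0$ is split into finitely many nearby lines, there are RWs at every amplitude. The bound $A<1/(3|\gamma|)$ thus does not extend to narrow spectra in general.
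\end{itemize}

\section{Absence of RWs without baseband instability}\label{s5}

Suppose that $u$ is a RW on $\mu$ and that $\Lambda'$ has no zero in $\mathcal Q$. By symmetry, every zero of $\Lambda'$ in $\Cp$ then lies on the imaginary axis. We construct solutions $\phi_z$ of the linear equation $\phi_t=B\phi$ that behave like $e^{i\theta_z}$ and are entire in $z$. Liouville's theorem will then force $V\equiv0$.

In this section ``solution'' refers to this linear equation, and $\|\cdot\|$ is the norm of $L^2(\R)$. We use Kato's identity \cite{Kato},
\begin{equation}\label{kato}
\frac d{dt}\int w|\phi|^2=3\int w'|\phi_x|^2-\int(w'''+6Vw')|\phi|^2,
\end{equation}
with the weights $1$, $e^{2bx}$, $1+e^{2bx}$ and $(e^{-b_1x}+e^{-b_2x})^{-2}$, where $b,b_1,b_2>0$. For each of them, the standard energy and duality argument gives existence and uniqueness backward in time in $L^2(w\,dx)$, and persistence of Sobolev regularity. For $w=1$ it gives a unitary propagator $\mathcal U(t,t')$ in both directions.

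\subsection{Exponentially growing solutions}

Let $z=a+ib$ with $b\ge0$, and write $\phi=e^{-\im\theta_z}\chi$. The equation becomes
\begin{equation}\label{chi}
\chi_t+h_z(D)\chi=Q_b\chi,\qquad h_z(k)=i(k+ib)^3+\im z^3,\qquad Q_b=6V(\partial_x-b)+3V_x .
\end{equation}
Here $\re h_z(k)=3b(a^2-k^2)$. With a hat for the Fourier transform in $x$, define
\[
\widehat{G_zf}(k,t)=\begin{cases}\ \ \ \int_{-\infty}^te^{-(t-t')h_z(k)}\hat f(k,t')\,dt',&|k|<|a|,\\[3pt]
-\int_t^\infty e^{-(t-t')h_z(k)}\hat f(k,t')\,dt',&|k|>|a|.\end{cases}
\]
For $\kappa\ge0$, let $G^\kappa$ be the retarded Green operator of $\partial_t+\kappa-\partial_x^3$. All these operators map $L^1_tL^2_x$ to bounded continuous functions of $t$ with values in $L^2_x$, with norm at most one.

Fix $s\in(1/2,\beta-1)$ and put $Y=r^{-s}L^2(\R^2)$ and $Y^*=r^{s}L^2(\R^2)$. Then $Y$ embeds in $L^1_tL^2_x$ and in $L^1_xL^2_t$. The functions $V$ and $V_x$ lie in $Y$, and multiplication by them maps $Y^*$ to $Y$.

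\medskip\noindent\textbf{Lemma 1.} \emph{For $j=0,1$, the operators $(\partial_x-b)^jG_z$ and $\partial_x^jG^\kappa$ are compact from $Y$ to $Y^*$. The former are norm continuous in $z\in\overline{\Cp}$. Every sequence $z_n\to\infty$ has a subsequence along which they converge in norm, either to $0$ for both $j$, or to $\partial_x^jG^\kappa$ for both $j$ and one $\kappa\ge0$.}

\medskip
The proof is in Appendix~B. It follows that $\mathcal T_z=Q_bG_z$ and $\mathcal T^\kappa=Q_0G^\kappa$ are compact on $Y$.

The operator $1-\mathcal T^\kappa$ is invertible. Indeed, if $f=\mathcal T^\kappa f$ and $n=G^\kappa f$, then $e^{\kappa t}n$ is a solution whose norm tends to zero as $t\to-\infty$. So $n=0$ and $f=Q_0n=0$.

Let $e_z=e^{i\re\theta_z}$, so that $Q_be_z=(6izV+3V_x)e_z\in Y$. Whenever $1-\mathcal T_z$ is invertible, we obtain a solution
\begin{equation}\label{fad}
\phi_z=e^{-\im\theta_z}(e_z+n_z),\qquad n_z=G_z(1-\mathcal T_z)^{-1}Q_be_z .
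\end{equation}

\subsection{Real $z$}

For real $a$, define the solution
\[
\psi_a=e^{i\theta_a}+G^0f_a,\qquad f_a=(1-\mathcal T^0)^{-1}Q_0e^{i\theta_a}.
\]
By unitarity, it is the only solution with $\|\psi_a-e^{i\theta_a}\|\to0$ as $t\to-\infty$.

\medskip\noindent\textbf{Lemma 2.} \emph{We also have $\|\psi_a-e^{i\theta_a}\|\to0$ as $t\to+\infty$. The operator $1-\mathcal T_a$ is invertible, and $\phi_a=\psi_a$.}

\medskip\noindent\emph{Proof. Step 1: the resolvent of $L$.} For real $\phi$ that decays exponentially at $+\infty$, put $g=(1-L)\phi$ and $J(x)=\int_x^\infty u\phi\,dy\in\mathcal H$. Since $\mathcal K\phi=\langle u,J\rangle$ and $J_x=-u\phi$,
\begin{equation}\label{diss}
\int_x^\infty\phi^2\,dy+\tfrac12\phi(x)^2+\tfrac12\|J(x)\|_{\mathcal H}^2=\int_x^\infty g\phi\,dy .
\end{equation}
Given a real $g\in C_c^\infty$, solve the ordinary differential system for $(\phi,J)$ with zero data to the right of the support of $g$. Equation~(\ref{diss}) gives $\|\phi\|\le\|g\|$ and $\sup_x\|J\|_{\mathcal H}\le\sqrt2\|g\|$. So $g\mapsto\phi$ extends to a contraction $\mathcal R(t)$ on $L^2$. If $\phi\in e^{-bx}H^1$ and $(1-L)\phi=g\in L^2$, then $\phi=\mathcal R(t)g$, by Eq.~(\ref{diss}) and approximation of $g$. For the background, the Fourier--Laplace transform shows that $\mathcal R_0$ is the multiplier $\lambda_0(k)=1/(1-i\Lambda(k+i0))$.

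For $g\in C_c^\infty$, the function $\mathcal R(t')g$ lies in $L^2$ and vanishes for large $x$. By (L2) it lies in every $e^{-bx}H^j$. Evolve it backward in time. By (L1) and uniqueness, $1-L$ maps this solution to $\mathcal U(t,t')g$. Hence
\begin{equation}\label{inter}
\mathcal R(t)\,\mathcal U(t,t')=\mathcal U(t,t')\,\mathcal R(t')
\end{equation}
for $t<t'$, and then for all $t,t'$ by unitarity.

Next take real $g,\tilde g\in C_c^\infty$, and put $\phi=\mathcal R(t)g$ and $\tilde\phi=\mathcal R_0^*\tilde g$. The function $\tilde\phi$ vanishes near $-\infty$. By the mirror image of Eq.~(\ref{diss}), $\tilde J=\int_{-\infty}^xu^0\tilde\phi\,dy$ is bounded by $\sqrt2\|\tilde g\|$. Integration by parts gives
\[
\int\tilde g\,(\mathcal R(t)-\mathcal R_0)g=-\iint_{x<y}\tilde\phi(x)(\varrho-\varrho_0)(x,y)\phi(y)
=-\int\big[\tilde\phi\,\langle u-u^0,J\rangle+\phi\,\langle\tilde J,u-u^0\rangle\big]dx .
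\]
By Eq.~(\ref{decay}), therefore,
\begin{equation}\label{conv}
\|\mathcal R(t)-\mathcal R_0\|\le C\|u-u^0\|_{L^2(\R;\mathcal H)}\le C\langle t\rangle^{3/2-\beta}\longrightarrow0\qquad(t\to\pm\infty).
\end{equation}

\emph{Step 2: the scattering operator is the identity.} Because $\|Q_0e^{t\partial_x^3}g\|\le C\langle t\rangle^{-\beta}\|g\|_{H^1}$, Cook's method gives isometries
\[
\mathcal W_\pm=\lim_{t\to\pm\infty}\mathcal U(0,t)e^{t\partial_x^3}.
\]
Put $S=\mathcal W_+^*\mathcal W_-$. If an $L^2$ solution $n$ has profiles $n_\pm=\lim_{t\to\pm\infty}e^{-t\partial_x^3}n(t)$, then $n(0)=\mathcal W_\pm n_\pm$ and $n_+=Sn_-$. Equations~(\ref{inter}) and (\ref{conv}) give $\mathcal R(0)\mathcal W_\pm=\mathcal W_\pm\mathcal R_0$ and $\mathcal R(0)^*\mathcal W_\pm=\mathcal W_\pm\mathcal R_0^*$. So $S$ commutes with $\mathcal R_0$.

The outgoing profile of $\psi_a-e^{i\theta_a}$ is $\sigma_a=\int e^{-t\partial_x^3}f_a(t)\,dt$. It is continuous in $a$ with values in $L^2$. Superposing the $\psi_a$, we find
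\[
(S-1)g=\frac1{2\pi}\int\hat g(a)\,\sigma_a\,da
\]
whenever $\hat g\in L^2$ has compact support. Commutation with $\mathcal R_0$ now gives $(\lambda_0(k)-\lambda_0(a))\hat\sigma_a(k)=0$ for almost all $(k,a)$. The function $\lambda_0$ is the boundary value of a bounded nonconstant holomorphic function, so each of its level sets is null. Hence $\sigma_a=0$ for almost all $a$, and for all $a$ by continuity. This proves the first claim and shows that $S=1$.

\emph{Step 3.} For $f\in Y$, the profiles $n_-$ and $n_+$ of $G_af$ have Fourier supports in $|k|\ge|a|$ and $|k|\le|a|$ respectively. If $f=\mathcal T_af$, then $G_af$ is a solution, so $n_+=n_-$ and both vanish. Thus $G_af=0$ and $f=0$. The operator $1-\mathcal T_a$ is therefore invertible. Finally, $\phi_a-\psi_a$ is an $L^2$ solution with the same profiles as $n_a$, and it vanishes for the same reason. \hfill$\square$

\subsection{Complex $z$}

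\noindent\textbf{Lemma 3.} \emph{For $z\in\Cp$, the operator $1-\mathcal T_z$ is invertible and $L\phi_z=i\Lambda(z)\phi_z$.}

\medskip\noindent\emph{Proof.} Let $\mathcal N_z$ be the space of solutions of Eq.~(\ref{chi}) that are bounded in $L^2$ for all $t\in\R$. Equation~(\ref{chi}) is parabolic backward in time: for $0<t\le1$, the operator $e^{th_z(D)}$ gains $3/2$ derivatives with norm $O(t^{-3/4})$, while $Q_b$ loses one. By Duhamel's formula, the elements of $\mathcal N_z$ are bounded in every $H^j$.

For $\chi\in\mathcal N_z$, the difference $\chi-G_zQ_b\chi$ is a bounded solution of the free equation. It vanishes because $\re h_z\ne0$ almost everywhere. So $\chi=G_zQ_b\chi$, and $Q_b$ maps $\mathcal N_z$ isomorphically onto the finite-dimensional space $\ker(1-\mathcal T_z)$. We must show that $\mathcal N_z=0$. For $\chi\in\mathcal N_z$, Eq.~(\ref{kato}) reads
\begin{equation}\label{en}
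\frac d{dt}\|\chi\|^2=6b\big(\|\chi_x\|^2-a^2\|\chi\|^2\big)-12b\int V|\chi|^2 .
\end{equation}

If $a=0$, the formula $\chi=G_zQ_b\chi$ shows that $\|\chi(t)\|\to0$ as $t\to+\infty$. Since $\sup_x|V|$ is integrable in $t$, Eq.~(\ref{en}) and Gronwall's inequality give $\chi=0$.

Now let $a\ne0$, and suppose that $\mathcal N_z\neq0$. By (L1) and (L2), $e^{bx}Le^{-bx}$ maps $\mathcal N_z$ to itself. It therefore has an eigenvector $\chi\ne0$, with eigenvalue $i\lambda$, say. By (L3),
\begin{equation}\label{eig}
\ell(D)\chi=F,\qquad \ell(k)=\Lambda(k+ib)-\lambda,\qquad F=-iE_{ib}\chi .
\end{equation}
The function $\ell$ is analytic and equals $k+O(1)$ on $\R$. \emph{By our hypothesis on $\Lambda'$, its real zeros other than $k=0$ are simple.}

Choose $c\in C_c^\infty(-|a|,|a|)$ equal to one near $k=0$. Then $(1-c)/\ell$ is the sum of an $L^1$ function, a multiple of $1/(k+i)$, and finitely many multiples of $1/(k-k_j)$, where $k_j$ are real zeros of $\ell$. Each $\hat F/(k-k_j)$ lies in $L^2$, by Eq.~(\ref{eig}). A function $y\in L^2$ with $(D-k_j)y=F$ satisfies $\|y\|_\infty\le\|F\|_{L^1}$. Hence, by Eq.~(\ref{Ez}),
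\[
\|(1-c(D))\chi(t)\|_\infty\le C\|F\|_{L^1}\le C\langle t\rangle^{1-\beta}\|\chi(t)\|_\infty .
\]
On the support of $c$, the operator $G_z$ is retarded and $\re h_z\ge\delta$ for some $\delta>0$. Write $Q_b\chi=6(\partial_x-b)(V\chi)-3V_x\chi$ and use the $L^1_x$ norms of $V$ and $V_x$. This gives
\[
\|c(D)\chi(t)\|_\infty\le C\int_{-\infty}^te^{-\delta(t-t')}\langle t'\rangle^{1-\beta}\|\chi(t')\|_\infty\,dt' .
\]
Add the two bounds and take the supremum over $t\le-t_0$. For large $t_0$ it follows that $\chi=0$ on $t\le-t_0$.

The eigenvalue equation and (L2) give $\|\chi_x\|\le C\|\chi\|$. So Eq.~(\ref{en}) yields $\frac d{dt}\|\chi\|^2\le C\|\chi\|^2$, and $\chi\equiv0$. This contradiction proves that $\mathcal N_z=0$.

Finally, $Q_be_z$ is bounded in every $H^j$. The same smoothing argument shows that $n_z$ is too, locally uniformly in $z$. By (L1) and (L3), $e^{\im\theta_z}(L-i\Lambda(z))\phi_z$ belongs to $\mathcal N_z$, so it vanishes. \hfill$\square$

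\subsection{Analyticity and end of the proof}

By Lemmas 1--3, $1-\mathcal T_z$ is invertible on $\overline{\Cp}$, and so is every limit of these operators as $z\to\infty$. The inverses are therefore uniformly bounded. Hence $m_z=e^{-i\theta_z}\phi_z=1+\bar e_zn_z$ is continuous on $\overline{\Cp}$ with values in $L^2_{\rm loc}(\R^2)$, and
\begin{equation}\label{grow}
\sup_t\|m_z-1\|\le C(1+|z|).
\end{equation}

\noindent\textbf{Lemma 4.} \emph{The map $z\mapsto m_z$ is holomorphic in $\Cp$.}

\medskip\noindent\emph{Proof.} Let $\Sigma$ be the set of $z\in\Cp$ such that $\mathcal D(z+\xi/2,\xi)=0$ for some real $\xi$, including $\xi=0$. It is closed in $\Cp$, because $|\mathcal D-1|\le C/(b|\xi|)$. For fixed $\xi$, each zero in $z$ has finite order, so it is a simple zero of $\mathcal D$ or of one of its $z$-derivatives. By the implicit function theorem, $\Sigma$ is contained in countably many analytic arcs.

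Take a small closed disc in $\Cp\setminus\Sigma$. On it,
\[
\frac1{\Lambda(z+\xi)-\Lambda(z)}=\frac1{\Lambda'(z)\,\xi}+\frac{1-1/\Lambda'(z)}{\xi+i}+g_z(\xi),
\]
where $z\mapsto g_z\in L^1$ is holomorphic. Lemma 3 and (L3) give
\[
(\Lambda(z+D)-\Lambda(z))(m_z-1)=-iE_zm_z ,
\]
and $m_z-1\in H^1$. We invert the left side using $D^{-1}=-i\int_x^\infty$. This yields $m_z=1+\mathcal E_z(t)m_z$, where $\mathcal E_z(t)$ is a holomorphic family of operators on $L^\infty$. By Eq.~(\ref{Ez}), its norm is $O(\langle t\rangle^{1-\beta})$. For $t$ larger than some $t_0$, the Neumann series shows that $m_z(\cdot,t)$ is holomorphic in the disc.

For any triangle in the disc, $\oint\phi_z\,dz$ is thus a solution that vanishes for $t\ge t_0$. It lies in $L^2(w\,dx)$ with $w=(e^{-b_1x}+e^{-b_2x})^{-2}$, where $0<b_1<\im z<b_2$ on the disc. By uniqueness it vanishes for all $t$. Morera's theorem shows that $\phi_z$, and hence $m_z$, is holomorphic off $\Sigma$.

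Besicovitch's theorem \cite{Bes} states that a continuous function which is holomorphic outside a closed set of $\sigma$-finite length is holomorphic everywhere in its domain. Applying it to the pairing of $m_z$ with each test function completes the proof. \hfill$\square$

\medskip
Let $\check\phi_z$ be the solutions (\ref{fad}) constructed from the reversed RW. For $\im z\le0$, the function $\check\phi_{-z}(-x,-t)$ solves the original linear equation. For real $z=a$ it equals $\psi_a$, by Lemma 2 applied to the reversed wave. So it continues $\phi_z$ continuously across the real axis. Thus $m_z$ is entire and satisfies Eq.~(\ref{grow}) in the whole plane.

By Liouville's theorem, $m_z=1+m_0+zm_1$ with $m_0,m_1\in L^\infty_tL^2_x$. Insert this into the equation for $m=m_z$,
\[
m_t=m_{xxx}+3izm_{xx}-3z^2m_x+6V(m_x+izm)+3V_xm .
\]
The coefficient of $z^3$ gives $\partial_xm_1=0$, so $m_1=0$. The coefficient of $z^2$ then gives $m_0=0$, and that of $z$ gives $V\equiv0$. This contradicts the definition of a RW and completes the proof of the Theorem. \hfill$\square$

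\section{Conclusion}\label{s6}

For the Wigner-SSE, RWs exist exactly when the spectrum is baseband unstable, whatever its shape. The amplitude condition of \cite{PVS} is the special case of one spectral line. The linear superposition used there is replaced by an exact nonlinear solution below the threshold and by a nonexistence proof at and above it. For broad spectra the picture changes: a lower threshold can appear, the upper one can disappear, and Penrose instability can occur without any RW.

The result has three limits. It concerns solutions with the decay (\ref{decay}), so it does not cover slower decay, breathers, or the waves of \cite{YY} that leave a trace. It does not classify the RWs on an unstable spectrum. Finally, it is a statement about the Wigner-SSE, and it gives no probabilities for high peaks in individual random realizations of the SSE.

\section*{Appendix A: Algebraic identities}

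\emph{Proof of (L1).} Fix $p$ and let $\mathcal K_p$ have the kernel $\varrho_p(x,y)=2\re[u_p(x)\bar u_p(y)]$. This kernel is symmetric and satisfies $\partial_t\varrho_p=(B_x+B_y)\varrho_p$, where the subscript shows the variable on which $B$ acts. Put $d(x)=\varrho_p(x,x)$. On the diagonal, $\partial_x\varrho_p=\partial_y\varrho_p=d'/2$ and $\partial_x^2\varrho_p=\partial_y^2\varrho_p$. Differentiation and integration by parts give
\begin{align*}
B\mathcal K_p\phi&=\int_x^\infty(B_x\varrho_p)\phi\,dy-(d\phi)''-\tfrac12(d'\phi)'-(\partial_x^2\varrho_p)\phi-6Vd\phi,\\
\mathcal K_pB\phi&=-\int_x^\infty(B_y\varrho_p)\phi\,dy-d\phi''+\tfrac12d'\phi'-(\partial_y^2\varrho_p)\phi-6Vd\phi .
\end{align*}
Hence $[\partial_t-B,\mathcal K_p]=3d'\partial_x+\frac32d''$. Integrating against $\mu$, in the sense of distributions, we obtain
\[
[\partial_t-B,\mathcal K]=6V_x\partial_x+3V_{xx}=[\partial_t-B,\partial_x].
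\]
So $L$ commutes with $\partial_t-B$.

\medskip\noindent\emph{The equation for $\tilde u_p$.} Write $P=M^{-1}$ and $\alpha=\Psi^{\mathsf T}\Phi_x$. By Eq.~(\ref{om}), $\omega_x=2\alpha+\omega^2=-2V$. From $P_x=\Psi\Psi^{\mathsf T}$ and $M_t=-\Phi_{xx}\Phi^{\mathsf T}+\Phi_x\Phi_x^{\mathsf T}-\Phi\Phi_{xx}^{\mathsf T}$ we get
\begin{align*}
\Psi_x&=P\Phi_x+\omega\Psi,\qquad \Psi_{xx}=P\Phi_{xx}+(\alpha+\omega_x)\Psi+\omega\Psi_x,\\
\Psi_{xxx}&=P\Phi_{xxx}+(\Psi^{\mathsf T}\Phi_{xx}+\alpha_x+\omega_{xx})\Psi+(\alpha+2\omega_x)\Psi_x+\omega\Psi_{xx},\\
\Psi_t&=P\Phi_{xxx}+\omega P\Phi_{xx}-\alpha P\Phi_x+(\Psi^{\mathsf T}\Phi_{xx})\Psi .
\end{align*}
Subtraction gives $\Psi_t-\Psi_{xxx}=-3\omega_x\Psi_x-\frac32\omega_{xx}\Psi$, that is, $\Psi_t=B\Psi$.

Let $\psi=u_p^0$ and $N=N_p$. Then $N_x=-\Phi\psi$ and $N_t-N_{xxx}=3\Phi_x\psi_x$. Therefore
\begin{align*}
(\partial_t-B)(\Psi^{\mathsf T}N)&=\Psi^{\mathsf T}(N_t-N_{xxx})-3(\Psi_x^{\mathsf T}N_x)_x-6V\Psi^{\mathsf T}N_x\\
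&=3\alpha\psi_x+3\big((\alpha+\omega^2)\psi\big)_x+6V\omega\psi=3\omega_x\psi_x+\tfrac32\omega_{xx}\psi=(\partial_t-B)\psi .
\end{align*}
So $\tilde u_p=\psi-\Psi^{\mathsf T}N$ solves $\partial_t\tilde u_p=B\tilde u_p$.

\section*{Appendix B: Proof of Lemma 1}

Let $\eta\in C_c^\infty(\R)$ equal one on $[-1,1]$, and let $R\ge1$.

\emph{High frequencies.} We adapt the local smoothing argument of \cite{KPV}. For $b>0$, $G_z$ is the Fourier multiplier in $(x,t)$ with the locally integrable symbol $-i/((k+ib)^3-\zeta)$. Here $\zeta=-\Omega+i\im z^3$ and $\Omega$ is dual to $t$. For almost every $\Omega$, the operator $(1-\eta(D/R))(\partial_x-b)^jG_z$ is a convolution in $x$. We claim that its kernel is bounded by $CR^{j-2}$.

If $|\zeta|\ge R^3/2$, use the partial fractions
\[
\frac{(k+ib)^j}{(k+ib)^3-\zeta}=\sum_{\zeta_l^3=\zeta}\frac{\zeta_l^{\,j-2}}{3(k+ib-\zeta_l)} .
\]
The inverse Fourier transform of each $1/(k+ib-\zeta_l)$ has modulus at most one. The factor $1-\eta(D/R)$ is convolution with a measure whose total variation does not depend on $R$. If $|\zeta|<R^3/2$, the symbol is at most $C|k|^{j-3}$ and is supported in $|k|\ge R$. The claim follows in both cases.

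Plancherel's theorem in $t$ and Minkowski's inequality now give a bound from $L^1_xL^2_t$ to $L^\infty_xL^2_t$. Hence
\begin{equation}\label{high}
\big\|(1-\eta(D/R))(\partial_x-b)^jG_z\big\|_{Y\to Y^*}\le CR^{j-2},
\end{equation}
with $C$ independent of $z$. By dominated convergence, the bound passes to $b=0$. It also passes to $G^\kappa$, which is the limit as $|a|\to\infty$ with $\im z^3\to\kappa$. Since $|k+ib|\ge b$, the same argument with $R=b$ and no cutoff gives $\|(\partial_x-b)^jG_z\|_{Y\to Y^*}\le Cb^{j-2}$. This settles the case $b\to\infty$.

\emph{Low frequencies.} Let $b$ stay bounded and fix $R$. The operators $\eta(D/R)(\partial_x-b)^jG_z$ are uniformly bounded from $L^1_tL^2_x$ to $L^\infty_tL^2_x$. They are convolutions in $(x,t)$ with uniformly bounded kernels, which for $t\ne0$ depend continuously on $z$.

If $|a|\to\infty$, pass to a subsequence with $\im z^3\to\kappa\in[0,\infty]$. For $\kappa=\infty$ the kernels tend to zero pointwise. For finite $\kappa$ we have $b\to0$, and they tend pointwise to the kernel of $\eta(D/R)\partial_x^jG^\kappa$.

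Finally, $\|1_{r>\rho}f\|_{L^1_tL^2_x}\le C\rho^{1/2-s}\|f\|_Y$. Cutting off both input and output to $r\le\rho$ therefore changes the operators by $O(\rho^{1/2-s})$ in norm. The truncated operators are Hilbert--Schmidt, and pointwise convergence of their kernels implies convergence in norm. Letting $\rho\to\infty$, and then $R\to\infty$ in Eq.~(\ref{high}), proves the lemma. \hfill$\square$

\end{document}
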